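\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Disc}{\mathbf{D}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\GT}{\mathrm{G/Top}}
\newcommand{\TO}{\mathrm{Top/O}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Pontryagin classes and real-analytic integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rational Pontryagin classes are shown to obstruct the real-analytic
integrability of geodesic flows. As a consequence, a manifold that is homotopy
equivalent to $\T^b\times\Sph^m$ ($m\geq2$, $b+m\geq5$) and has a
real-analytically integrable geodesic flow is finitely covered, up to
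homeomorphism, by $\T^b\times\Sph^m$. Smooth integrability imposes no such
restriction: for $b$ even and $m$ large, every manifold in this homotopy type
has a finite cover homeomorphic to a real-analytic riemannian manifold whose
geodesic flow is completely integrable with smooth integrals.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ta\u{\i}manov, a closed manifold with a real-analytically
integrable geodesic flow has an almost abelian fundamental group~\cite{Tai}.
Chen and Jiang~\cite{CJ} and Liu, Liu and Zhang~\cite{LLZ} have recently proved
that such a flow has zero topological entropy, so that in the simply-connected
case the manifold is rationally elliptic. These restrictions on the manifold
depend only on its homotopy type. Butler proves that an exotic torus carries no
such flow~\cite{But09} (see also~\cite{RT}), but exotic tori of dimension at
least $5$ become standard on a finite cover. In~\cite{But} he constructs a
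real-analytic metric on an $\Sph^2$-bundle over $\T^2$ which is smoothly, but
not real-analytically, integrable. There the failure is a property of the
metric, since the manifold is $\T^2\times\Sph^2$.

This paper gives an obstruction that is invisible to homotopy theory and
persists on all finite covers. Within the homotopy type of a torus times a
sphere it determines the manifold, up to finite covers and homeomorphism.

Throughout, $\Sigma$ is a closed, connected, real-analytic manifold of dimension
$n\geq2$. For a real-analytic riemannian or Finsler metric on $\Sigma$, let
$\pi:S\Sigma\to\Sigma$ be the unit cosphere bundle and let $\omega$ be the
symplectic form of $T^*\Sigma$. Call the geodesic flow \emph{real-analytically
integrable} if there is a real-analytic first integral $F:S\Sigma\to\R^l$ such
that $\ker\dd F$ is $\omega$-isotropic on a non-empty open set. This includes
complete and non-commutative integrability with real-analytic integrals. Call
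the flow \emph{smoothly integrable} if it has $n$ Poisson-commuting $C^\infty$
integrals that are independent on an open dense subset of $T^*\Sigma$.

\begin{thm}\label{thm:a}
Assume that $\Sigma$ admits a real-analytically integrable geodesic flow.
\begin{enumerate}
\item If a class of positive degree in $H^*(\Sigma;\Q)$ is a polynomial in the
Pontryagin classes of $\Sigma$ and lies in the subalgebra generated by
$H^1(\Sigma;\Q)$, then it is zero.
\item If $\Sigma$ is the sphere bundle of a vector bundle $E$ of rank at least
$3$ over a torus, then $E$ is trivial on a finite cover of the torus.
\item Let $n\geq5$. Suppose that $\Sigma$ is homotopy equivalent to
$\T^{n-m}\times\Sph^m$ with $m\geq2$, or that its universal cover is homotopy
equivalent to $\Sph^m$ with $m\geq3$ odd. Then a finite cover of $\Sigma$ is
homeomorphic to $\T^{n-m}\times\Sph^m$. If $m\neq3$, a finite cover is
diffeomorphic to the product of $\T^{n-m}$ and a homotopy sphere.
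\end{enumerate}
\end{thm}

The product of a flat and a round metric is real-analytically integrable. So
part 2 gives an exact criterion: such a sphere bundle has a finite cover with a
real-analytically integrable geodesic flow iff $E$ is trivial on a finite cover.
The next theorem shows that the rigidity comes from the analyticity of the
integrals, and not from that of the metric.

\begin{thm}\label{thm:b}
There are closed, real-analytic, riemannian manifolds $(\Sigma,\g)$, with
smoothly integrable geodesic flows of zero topological entropy, as follows.
\begin{enumerate}
\item Let $b\geq2$ be even and $m\geq2^b$. For every closed smooth manifold $M$
homotopy equivalent to $\T^b\times\Sph^m$, there is such a $\Sigma$ homeomorphic
to a finite cover of $M$.
\item There is such a $\Sigma$ that is an $\Sph^2$-bundle over $\T^4$, and one
that is homotopy equivalent to $\T^4\times\Sph^3$, with the property that no
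metric on any finite cover of $\Sigma$ has a real-analytically integrable
geodesic flow.
\end{enumerate}
\end{thm}

The method also shows that the non-integrability in~\cite{But} is caused by the
symmetry of the metric alone.

\begin{thm}\label{thm:c}
Let $\Sigma$ be the sphere bundle of $L\oplus\R$, where $L$ is a non-trivial
complex line bundle over $\T^2$, and let the circle act by rotating $L$. No
invariant real-analytic metric on $\Sigma$ has a real-analytically integrable
geodesic flow.
\end{thm}

\noindent\emph{Remarks.} (1) The dynamical input is Ta\u{\i}manov's invariant
torus~\cite{Tai}, together with the fact that $T\Sigma\otimes\C$ is trivial
along it. The idea of extracting tangential information from this torus goes
back to~\cite{But09}, where $\Sigma$ is itself a topological torus. The metrics
of Theorem~\ref{thm:b} and their flat integrals are modelled on those
of~\cite{But03,But}. (2) Belegradek and Kapovitch derive similar obstructions to
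non-negative curvature from the Cheeger--Gromoll splitting theorem~\cite{BK}.
Parts 2 and 3 of Theorem~\ref{thm:a} are splitting theorems for integrable
geodesic flows, but only when the simply-connected factor is a sphere. \emph{Is
every manifold with a real-analytically integrable geodesic flow finitely
covered by the product of a torus and a simply-connected manifold?} This is not
proved here. (3) The question in~\cite{But} of whether a hyperbolic manifold
admits a semisimple geodesic flow is also left open.

\section{The topology of $\Sigma$}

\emph{Terminology}: Let $[N]:\T^b\to\T^b$ be multiplication by the integer
$N\geq1$. An object over $\T^b$ has a property \emph{virtually} if its pullback
by some $[N]$ has it. Pontryagin classes are rational, and $\mathcal L$ denotes
the total Hirzebruch class. Put $X=\T^b\times\Sph^m$ with $m\geq2$.

\begin{lem}\label{lem:null}
A map $u:\T^b\to Y$ into a connected CW complex is virtually null-homotopic in
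each of the following cases:
\begin{enumerate}
\item $\pi_j(Y)$ is finite for $1\leq j\leq b$;
\item $Y$ is simply connected and of finite type, $H^*(Y;\Q)$ is a polynomial
algebra, and $u^*$ vanishes on rational cohomology of positive degree.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a suitable $N$, the map $u\circ[N]$ lifts to the universal cover of $Y$.
The obstruction to lifting a map from the $(j-1)$-connected cover of $Y$ to the
$j$-connected cover lies in the finite group $H^j(\T^b;\pi_j(Y))$, on which
$[N]$ acts as multiplication by $N^j$. So $u$ virtually lifts to the
$b$-connected cover, where it is null-homotopic.

(2) Integral classes that freely generate $H^*(Y;\Q)$ define a rational
equivalence $Y\to K$ to a product of Eilenberg--MacLane spaces. Its homotopy
fibre is connected and has finite homotopy groups. Since $H^*(\T^b;\Z)$ is
torsion free, the composite $\T^b\to K$ is null-homotopic. Thus $u$ lifts to the
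homotopy fibre, and (1) applies.
\end{proof}

\begin{lem}\label{lem:fib}
If $m$ is odd or $m>b$, then a fibration over $\T^b$ with homotopy fibre
$\Sph^m$ that has a section is virtually fibre-homotopy trivial.
\end{lem}

\begin{proof}
Such a fibration is classified by a map to $B\mathrm F_m$, where $\mathrm F_m$
is the monoid of based homotopy equivalences of $\Sph^m$. One has
$\pi_1(B\mathrm F_m)=\Z/2$ and $\pi_j(B\mathrm F_m)=\pi_{m+j-1}(\Sph^m)$ for
$j\geq2$. By Serre's theorem these groups are finite unless $j=m$ is even. Apply
Lemma~\ref{lem:null}(1).
\end{proof}

If $h:M\to X$ is a homotopy equivalence from a closed smooth manifold, we use
$h^*$ to identify the cohomology rings of $M$ and $X$, and we regard $M$ as a
space over $\T^b$.

\begin{lem}\label{lem:base}
The Pontryagin classes of $M$ lie in $H^*(\T^b;\Q)$.
\end{lem}

\begin{proof}
Write $\mathcal L(M)=\alpha+\beta\,u$, where $\alpha,\beta\in H^*(\T^b;\Q)$ and
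$u$ generates $H^m(\Sph^m)$. The higher signatures
$\langle y\,\mathcal L(M),[M]\rangle$, $y\in H^*(\T^b;\Q)$, are homotopy
invariants, because the Novikov conjecture holds for $\Z^b$~\cite{Lus}. They
vanish for $X$. Hence $\langle y\beta,[\T^b]\rangle=0$ for all $y$, and
$\beta=0$.
\end{proof}

\begin{lem}\label{lem:surg}
Let $n=b+m\geq5$ and let $h_i:M_i\to X$, $i=0,1$, be homotopy equivalences. If
$M_0$ and $M_1$ have the same Pontryagin classes, then they are virtually
homeomorphic.
\end{lem}

\begin{proof}
We use two facts from topological surgery (see \cite[Essay V, Appendices
B--C]{KS}, \cite[\S18]{Ran} and \cite[\S15A]{Wall}; recall that
$\mathrm{Wh}(\Z^b)=0$). First, the structure set $\mathcal S(X)$ lies in an
exact sequence of abelian groups
\begin{multline*}
[X\times I/\partial,\GT]\xrightarrow{\ \theta\ }L_{n+1}(\Z[\Z^b])
\longrightarrow\mathcal S(X)\\
\xrightarrow{\ \eta\ }[X,\GT]\xrightarrow{\ \theta\ }L_n(\Z[\Z^b]),
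\end{multline*}
where $\GT$ has its surgery $H$-space structure. Second, the surgery obstruction
\begin{equation}\label{eq:torus}
\theta:[\T^b\times\Disc^j/\partial,\GT]\longrightarrow L_{b+j}(\Z[\Z^b])
\end{equation}
is an isomorphism when $j\geq1$ and $b+j\geq5$.

Let $\rho:\mathcal S(X)\to[\T^b,\GT]$ be $\eta$ followed by restriction to
$\T^b\times\{\mathrm{pt}\}$. We claim that this homomorphism is injective.
Embed $\T^b\times\Disc^{m+1}$ in the interior of $X\times I$. A normal map that
is trivial on the boundary extends by the identity without changing its surgery
obstruction. So \eqref{eq:torus} with $j=m+1$ shows that the first $\theta$ is
onto, and hence that $\eta$ is injective. Now let $\rho(s)=0$. As
$X/(\T^b\times\{\mathrm{pt}\})=\T^b\times\Disc^m/\partial$, the class $\eta(s)$
is the extension of a class in $[\T^b\times\Disc^m/\partial,\GT]$. The latter
has surgery obstruction $\theta\eta(s)=0$, so it vanishes by \eqref{eq:torus}.
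Thus $s=0$, which proves the claim.

Put $u_i=\rho(h_i)$. The space $\GT$ is simply connected, and its rational
cohomology is the polynomial algebra on the Pontryagin classes pulled back from
$B\mathrm{Top}$. Up to sign, the stable bundle underlying $\eta(h_i)$ is
$TM_i-TX$. Therefore $u_0$ and $u_1$ agree on rational cohomology, and $u_0-u_1$
induces the same map on it as $u_0-u_0$ does. By Lemma~\ref{lem:null}(2),
$u_0\circ[N]\simeq u_1\circ[N]$ for some $N$. Normal invariants commute with
passage to finite covers, so the pullbacks of $h_0$ and $h_1$ by
$[N]\times\mathrm{id}:X\to X$ have the same image under $\rho$. They are
therefore equal in $\mathcal S(X)$.
\end{proof}

\begin{lem}\label{lem:smooth}
Let $b+m\geq5$ and $m\neq3$. A smooth manifold homeomorphic to $X$ is virtually
diffeomorphic to the product of $\T^b$ and a homotopy sphere.
\end{lem}

\begin{proof}
Smooth structures on $X$ are classified, naturally for covers, by $[X,\TO]$, and
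the homotopy groups of $\TO$ are finite~\cite[Essays IV--V]{KS}. So each
component of $\mathrm{Map}(\Sph^m,\TO)$ has finite homotopy groups. Apply
Lemma~\ref{lem:null}(1) to the adjoint $\T^b\to\mathrm{Map}(\Sph^m,\TO)$ of the
classifying map. It follows that the classifying map virtually factors through
$\Sph^m$. The group $\pi_m(\TO)$ vanishes for $m=2,4$. For $m\geq5$ it is the
group of homotopy $m$-spheres, and its elements pull back to the corresponding
product structures.
\end{proof}

\section{The metrics}

\subsection{The bundles}

Let $b$ be even, $1\leq r\leq m/2$, and let
$\Omega_i=\sum_{j<k}\Omega_i^{jk}\,\dd x_j\wedge\dd x_k$, $1\leq i\leq r$, be
constant integral $2$-forms on $\T^b=\R^b/\Z^b$. We also regard them as skew
matrices. Say that $\Omega=(\Omega_1,\dots,\Omega_r)$ is \emph{admissible} if
some real linear combination of the $\Omega_i$ has $b$ distinct eigenvalues.
A generic combination then has this property, and is invertible.

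Let $\T^r$ act on $\Sph^m\subset\C^r\oplus\R^{m+1-2r}$ by rotating the factors
of $\C^r$, with generating vector fields $\xi_1,\dots,\xi_r$. Put
$\beta_i(x,y)=\sum_{j<k}\Omega_i^{jk}x_jy_k$ and $A_i=\beta_i(x,\dd x)$, so
$\dd A_i=\Omega_i$. As $\beta$ is integral on $\Z^b\times\Z^b$, the formula
\[
e\cdot(x,s)=\bigl(x+e,\,(-\beta(e,x))\cdot s\bigr)
\]
defines a free action of $\Z^b$ on $\R^b\times\Sph^m$. It preserves the
real-analytic metric
\[
\g=|\dd x|^2+\Bigl|\dd s+\sum_iA_i\,\xi_i(s)\Bigr|^2 .
\]
The quotient $\Sigma_\Omega$ is the sphere bundle of
$L_1\oplus\dots\oplus L_r\oplus\R^{m+1-2r}$ over $\T^b$, where
$c_1(L_i)=\pm[\Omega_i]$. It has a section, and its total Pontryagin class is
\begin{equation}\label{eq:p}
p(\Sigma_\Omega)=\prod_i\bigl(1+[\Omega_i]^2\bigr).
\end{equation}

\subsection{The integrals}

\begin{lem}\label{lem:int}
If $\Omega$ is admissible, then the geodesic flow of $(\Sigma_\Omega,\g)$ is
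smoothly integrable and has zero topological entropy.
\end{lem}

\begin{proof}
Let $(x,p)\in T^*\R^b$ and $(s,\nu)\in T^*\Sph^m$. Put
$J_i=\langle\nu,\xi_i\rangle$ and
\[
C_d=\sum_{j<k\leq d}(s_j\nu_k-s_k\nu_j)^2,\qquad
d\in\{4,6,\dots,2r\}\cup\{2r+1,2r+2,\dots,m+1\}.
\]
These are $m$ functions on $T^*\Sph^m$. They commute, because $C_d$ is a Casimir
of $\mathfrak{so}(d)$ and each $\xi_i$ either lies in $\mathfrak{so}(d)$ or
commutes with it. They are independent, because in polyspherical coordinates
each involves one more momentum than its predecessors. Being $\T^r$-invariant,
they descend to $T^*\Sigma_\Omega$, as does the horizontal momentum
$v=p-\sum J_iA_i\in\R^b$. With $B=\sum J_i\Omega_i$,
\[
H=\tfrac12\bigl(|v|^2+C_{m+1}\bigr),\qquad
\{x_j,v_k\}=\delta_{jk},\qquad\{v_j,v_k\}=B_{jk},
\]
and the $J_i$ and $C_d$ commute with $x$ and $v$.

Put $Q_j=|B^jv|^2$ for $0\leq j<b/2$. These commute, since odd powers of $B$ are
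skew. Where $\det B\neq0$, put $q=x-B^{-1}v\in\T^b$; then $\{q_j,v_k\}=0$. The
functions
\[
w_j=\exp\bigl(-(\det B)^{-2}\bigr)\sin2\pi q_j,\qquad1\leq j\leq b,
\]
extend smoothly by zero across $\{\det B=0\}$, since locally each derivative of
$q$ is bounded by a power of $|\det B|^{-1}$.

The $m+3b/2$ functions $J,C,Q,w$ are first integrals. They are independent on an
open dense set: the $J_i$ and $C_d$ are independent functions of $(s,\nu)$; for
generic fixed $(s,\nu)$ the $Q_j$ are independent functions of $v$, by
admissibility and Vandermonde's determinant; and for generic fixed $(s,\nu,v)$
the $w_j$ are independent functions of $x$. Every element of the Poisson algebra
they generate is, on this set, locally a function of them. The $m+b/2$ functions
$J,C,Q$ are central in this algebra, and $(m+3b/2)+(m+b/2)=\dim
T^*\Sigma_\Omega$. So the flow is non-commutatively integrable with smooth
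integrals and compact energy levels. By the theorem of Bolsinov and
Jovanovi\'c~\cite{BJ}, every such flow is smoothly integrable.

On the universal cover the flow is given by $v(t)=e^{tB}v(0)$, $\dot x=v$ and
$(s,\nu)(t)=\vartheta(t)\cdot\psi_t(s,\nu)$. Here $\psi_t$ is the geodesic flow
of the round sphere, $\vartheta(0)=0$ and $\dot\vartheta=-\beta(x,v)$. Since $B$
is skew, the derivatives of these expressions with respect to initial conditions
in a compact set grow polynomially in $t$. So do the derivatives of the deck
transformations $e$ with $|e|=O(t)$ along the orbits. Hence the derivative of
the geodesic flow on $S\Sigma_\Omega$ grows polynomially, and the topological
entropy is zero.
\end{proof}

\subsection{Prescribing the Pontryagin classes}

\begin{proof}[Proof of part 1 of Theorem~\ref{thm:b}]
By Lemma~\ref{lem:base}, $p(M)\in H^*(\T^b;\Q)$. We first find rational
$2$-forms $y_i$ with $p(M)=\prod(1+y_i^2)$. By Newton's identities, this amounts
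to prescribing the sums $\sum_iy_i^{2j}\in H^{4j}(\T^b;\Q)$ for
$1\leq j\leq b/4$. Given $a\in\Q$ and indices $i_1<\dots<i_{4j}$, the form
\[
y=a\,\dd x_{i_1}\wedge\dd x_{i_2}+\dd x_{i_3}\wedge\dd x_{i_4}+\dots
+\dd x_{i_{4j-1}}\wedge\dd x_{i_{4j}}
\]
satisfies $y^{2j}=(2j)!\,a\,\dd x_{i_1}\wedge\dots\wedge\dd x_{i_{4j}}$ and
$y^{2j+1}=0$. The sums can therefore be prescribed by descending induction on
$j$, using one form for each monomial of degree $4j$.

Add the forms $\dd x_{2k-1}\wedge\dd x_{2k}$, $1\leq k\leq b/2$. Their squares
vanish, and they make the family admissible. The number of forms used is
\[
r=\frac b2+\sum_{j\geq1}\binom b{4j}\leq2^{b-1}\leq\frac m2 .
\]
Choose $N$ so that the forms $\Omega_i=N^2y_i=[N]^*y_i$ are integral. By
\eqref{eq:p}, $\Sigma_\Omega$ and the pullback of $M$ by $[N]$ have the same
Pontryagin classes in $H^*(\T^b;\Q)$. Since $m>b$, Lemma~\ref{lem:fib} shows
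that after a further pullback $\Sigma_\Omega$ is homotopy equivalent to $X$ over
$\T^b$. By Lemma~\ref{lem:surg}, a finite cover $\Sigma$ of $\Sigma_\Omega$ is
homeomorphic to a finite cover of $M$. The conclusions of Lemma~\ref{lem:int}
pass to $\Sigma$.
\end{proof}

\section{Real-analytic integrability}

In sections 4.1--4.2, $\Sigma$ carries a real-analytically integrable geodesic
flow.

\subsection{The invariant tori}

Let $\mathcal A$ be the algebra of all real-analytic first integrals on
$S\Sigma$. Choose $f_1,\dots,f_l\in\mathcal A$ whose differentials are
independent somewhere, with $l$ maximal, and put $F=(f_1,\dots,f_l)$. Since
$S\Sigma$ is connected, the regular points of $F$ are open and dense. By a
\emph{regular leaf} we mean a connected component of the fibre of $F$ over a
regular value. The part of the next lemma that identifies the leaves as tori is
the usual argument for non-commutative integrability~\cite{MF}.

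\begin{lem}\label{lem:leaf}
A regular leaf $\T$ is a torus on which every $f\in\mathcal A$ is constant. The
complex vector bundle $\pi^*T\Sigma\otimes\C$ is trivial over $\T$.
\end{lem}

\begin{proof}
By maximality, $\dd f\wedge\dd f_1\wedge\dots\wedge\dd f_l=0$ for each
$f\in\mathcal A$. So $\ker\dd F\subset\ker\dd f$ at regular points, and $f$ is
constant on $\T$. By the definition of integrability, $\ker\dd F$ is then
isotropic on a non-empty open set; that is,
$\omega\wedge\dd f_1\wedge\dots\wedge\dd f_l=0$ there. By analyticity this
identity holds on all of $S\Sigma$, so $\ker\dd F$ is isotropic at every regular
point.

Extend $f_1,\dots,f_l$ to the complement of the zero section as homogeneous
functions of degree $0$, and let $f_0$ be the norm. Let $X_i$ be the hamiltonian
vector field of $f_i$ and let $P=(\{f_i,f_j\})_{0\leq i,j\leq l}$. The entries
of $P$ are first integrals, so $P$ is constant on $\T$. Near $\T$, let
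$W=\mathrm{span}(X_0,\dots,X_l)$. Then $I=W^\omega$ is the tangent bundle of the
common levels of $f_0,\dots,f_l$. It is isotropic, so $I\subset W$. Hence the
isomorphism $a\mapsto X_a=\sum a_iX_i$ from $\R^{l+1}$ to $W$ carries $\ker P$
onto $I$. In particular $P$ has constant rank near $\T$.

Let $a,a'\in\ker P|_{\T}$ and $z\in\T$. Extend $a$ to a local section
$\tilde a$ of $\ker P$ and differentiate $\tilde a^{\top}Pa'=0$ at $z$. Since
$P(z)a'=0$, this gives $a^{\top}(\dd P_z)a'=0$. Up to sign, $[X_a,X_{a'}]$ is
the hamiltonian vector field of $a^{\top}Pa'$, so it vanishes on $\T$. Thus the
compact connected manifold $\T$ is framed by commuting vector fields, and it is
a torus.

Over $\T$ the bundle $I$ is trivial. The symplectic bundle $I^\omega/I=W/I$ is
also trivial, being $\R^{l+1}/\ker P$ with a constant form. So the symplectic
bundle
\[
T(T^*\Sigma)|_{\T}\cong(I\oplus I^*)\oplus I^\omega/I
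\]
is trivial. The vertical bundle is a lagrangian sub-bundle isomorphic to
$\pi^*T\Sigma$, so the associated complex bundle is $\pi^*T\Sigma\otimes\C$.
\end{proof}

\subsection{A torus that carries the fundamental group}

The next lemma is Ta\u{\i}manov's~\cite{Tai} (see also~\cite{But05}), applied to
the maximal map $F$.

\begin{lem}\label{lem:taim}
For each non-zero $f\in\mathcal A$ there is a regular leaf $\T$ such that
$f|_{\T}\neq0$ and the image of $\pi_1(\T)\to\pi_1(\Sigma)$ has finite index.
\end{lem}

\begin{proof}
The image of $F$ and the set of its critical values are compact subanalytic
sets, and the latter has measure zero. Triangulate the image subanalytically so
that the critical values form a subcomplex~\cite{Hardt}. Let $U$ be the preimage
of the union of the open $l$-simplices. It is open, invariant and subanalytic.
It is dense, because $F$ is a submersion on an open dense set. By Ehresmann's
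theorem, each component of $U$ is the product of an open simplex and a regular
leaf.

Let $D\subset\Sigma$ be a small subanalytic open ball about a point $o$. The
subanalytic set $U\cap\pi^{-1}(D)$ has finitely many components
$K_1,\dots,K_k$, and they are open. A path in $S\Sigma$ whose endpoints lie over
$D$ defines an element of $\pi_1(\Sigma,o)$: project it, and join its ends to
$o$ within $D$. Let $\Gamma_{ij}$ be the set of elements defined by paths in $U$
from $K_i$ to $K_j$. Paths within $K_i$ define the identity. So $\Gamma_{ii}$ is
the image of the fundamental group of the component of $U$ containing $K_i$, and
$\Gamma_{ij}$ is either empty or a coset of $\Gamma_{ii}$.

Every non-trivial element of $\pi_1(\Sigma,o)$ is represented by a geodesic loop
at $o$. Perturbing its initial covector into $U$ gives an orbit segment in $U$
that defines the same element. Therefore $\pi_1(\Sigma,o)$ is the union of the
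finitely many $\Gamma_{ij}$. By Neumann's lemma on coverings by
cosets~\cite{Neu}, some $\Gamma_{ii}$ has finite index. Every leaf in the
corresponding component of $U$ then has an image of finite index. The function
$f$ does not vanish identically on this open set, and it is constant on leaves.
\end{proof}

\begin{lem}\label{lem:sec}
There are a finite cover $\hat\Sigma$ of $\Sigma$ with
$\pi_1(\hat\Sigma)\cong\Z^b$, and maps
\[
\T^b\xrightarrow{\ \sigma\ }\hat\Sigma\xrightarrow{\ a\ }\T^b
\]
that induce isomorphisms on $\pi_1$, such that $a\circ\sigma\simeq\mathrm{id}$
and $\sigma^*T\hat\Sigma\otimes\C$ is trivial.
\end{lem}

\begin{proof}
Take $\T$ from Lemma~\ref{lem:taim}. The image of $\pi_1(\T)$ contains a free
abelian subgroup $\Z^b$ of finite index in $\pi_1(\Sigma)$; let $\hat\Sigma$ be
the corresponding cover. Preimages in $\pi_1(\T)$ of a basis of $\Z^b$ define a
map $\T^b\to\T$. Let $\sigma$ be the lift of its composite with $\pi$, and let
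$a$ be the map inducing $\sigma_*^{-1}$ on $\pi_1$. The last assertion follows
from Lemma~\ref{lem:leaf}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
(1) Let $\hat z$ be the pullback to $\hat\Sigma$ of a class $z$ as in the
statement. Since $a^*$ is an isomorphism on $H^1$, we have $\hat z=a^*y$ for
some $y$. Then $y=\sigma^*\hat z$, which vanishes because $\sigma^*$ kills the
Pontryagin classes. Pullback to a finite cover is injective on rational
cohomology, so $z=0$.

(2) The projection of $\Sigma$ to the base torus is an isomorphism on $\pi_1$.
So its composite with $\T^b\xrightarrow{\sigma}\hat\Sigma\to\Sigma$ is homotopic
to a finite covering $\phi$ of tori. By homotopy lifting, $\phi^*E$ has a
nowhere-zero section. Since $T\Sigma$ is stably isomorphic to the pullback of
$E$, the Pontryagin classes of $\phi^*E$ vanish. After a further cover we may
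assume that $\phi^*E$ is oriented, and then its Euler class vanishes too. The
rational cohomology of $B\mathrm{SO}(k)$ is a polynomial algebra, generated by
Pontryagin and Euler classes. So $\phi^*E$ is virtually trivial by
Lemma~\ref{lem:null}(2).

(3) Suppose that the universal cover is homotopy equivalent to $\Sph^m$ with $m$
odd. This cover is the homotopy fibre of $a$, and $\sigma$ is a homotopy
section. By Lemma~\ref{lem:fib}, a finite cover of $\Sigma$ is homotopy
equivalent to $\T^b\times\Sph^m$, and so $b=n-m$. Real-analytic integrability
passes to finite covers. In both cases, then, we may assume that $\Sigma$ is
homotopy equivalent to $X$.

By Lemma~\ref{lem:base}, the Pontryagin classes of $\Sigma$ lie in the
subalgebra generated by $H^1(\Sigma;\Q)$. By part 1 they vanish, as do those of
$X$. Lemmas~\ref{lem:surg} and~\ref{lem:smooth} finish the proof.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:b}]
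Take $b=4$, $r=1$, $m\in\{2,3\}$ and
\[
\Omega=\dd x_1\wedge\dd x_2+2\,\dd x_3\wedge\dd x_4 .
\]
This is admissible, so Lemma~\ref{lem:int} applies. The class
$p_1(\Sigma_\Omega)=[\Omega]^2$ is four times the orientation class of $\T^4$.
It is non-zero on $\Sigma_\Omega$ because the bundle has a section, and hence it
is non-zero on every finite cover. By part 1 of Theorem~\ref{thm:a}, none of
these covers admits a real-analytically integrable geodesic flow. For $m=2$ let
$\Sigma=\Sigma_\Omega$. For $m=3$, Lemma~\ref{lem:fib} provides a finite cover
$\Sigma$ of $\Sigma_\Omega$ that is homotopy equivalent to $\T^4\times\Sph^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c}]
Suppose that an invariant metric has a real-analytically integrable geodesic
flow. The momentum $J$ of the circle action is a non-zero element of
$\mathcal A$, and it vanishes over the two fixed sections. Apply
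Lemma~\ref{lem:taim} with $f=J$. It gives a map from a torus to the complement
of these sections whose image in $\pi_1(\T^2)$ has rank $2$. The complement
retracts onto the unit circle bundle of $L$. In the fundamental group of this
bundle, the commutator of lifts of $e,e'\in\Z^2$ is
$\pm c_1(L)\det(e,e')$ times the class of the fibre, which has infinite order.
So an abelian subgroup has image of rank at most $1$ in $\Z^2$. This is a
contradiction.
\end{proof}

\end{document}
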